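# A short proof of the Dai–Gorbachev–Tikhonov theorem on Bessel approximation and Nikolskii constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\alpha\ge-0.272$, Dai, Gorbachev and Tikhonov found the error of best uniform approximation of the normalized Bessel function $j_{\alpha+1}$ by a series of dilates of $j_\alpha$. They deduced that the $L^1$ Nikolskii constant decays exponentially with the dimension. Their proof rests on a Bessel inequality that is verified in part by computer. We give a short proof that uses no numerical computation, no estimates for Bessel zeros and no case distinction in $\alpha$. It also covers a slightly larger range.

## 1. Introduction

Let $j_\alpha(t)=\Gamma(\alpha+1)(2/t)^\alpha J_\alpha(t)$. For $\alpha\ge-\frac12$ write
$$
n=2\alpha+2,\qquad u=j_\alpha,\qquad v=j_{\alpha+1}.
$$
The number $n\ge1$ need not be an integer. Let $q=q_1<q_2<\cdots$ be the positive zeros of $v$, and put $r_k=q_k/q$.

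Let $X_\alpha$ be the set of functions $F\in L^\infty(0,\infty)$ of the form $F(t)=\sum_{k\ge1}a_ku(r_kt)$, where the $a_k$ are real and the series converges absolutely almost everywhere. Put
$$
\mathcal I_\alpha=\inf_{F\in X_\alpha}\|v-F\|_{L^\infty(0,\infty)},
\qquad
A=A_\alpha=\frac{\int_0^q v(t)\,t^{n-1}\,dt}{\int_0^q t^{n-1}\,dt}.
$$

**Theorem 1.** *If $\alpha\ge-\frac5{18}=-0.277\ldots$, that is, if $n\ge\frac{13}9$, then*
$$
\mathcal I_\alpha=A_\alpha={}_1F_2\Bigl(\alpha+1;\alpha+2,\alpha+2;-\frac{q^2}4\Bigr).
$$

Let $\Pi_N^d$ be the space of spherical polynomials of degree at most $N$ on $\mathbb S^d$, and give $\mathbb S^d$ its normalized surface measure. The asymptotic Nikolskii constant is
$$
\mathcal L^*(d)=\lim_{N\to\infty}\frac1{\dim\Pi^d_N}\ \sup_{0\ne P\in\Pi_N^d}\frac{\|P\|_\infty}{\|P\|_1}.
$$

**Corollary 2.** *For every $d\ge1$,*
$$
2^{-d}\le\mathcal L^*(d)\le A_{d/2-1}\le5\sqrt d\,(2/e)^{d/2}.
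$$

### Previous results

For $\alpha\ge-0.272$, Theorem 1 is the main theorem of Dai, Gorbachev and Tikhonov [3, Theorem 1.3]. Corollary 2 is their Theorem 1.2 and Corollary 1.1, where the last bound has the form $(2/e)^{\frac d2(1+O(d^{-2/3}))}$. Our bound is of that form. The case $\alpha=-\frac12$ is older [1, 4], and the lower bound $2^{-d}$ is from [2].

In 2026, Gorbachev [5] and Gonçalves, Radchenko and Ramos [7] found differential equations for the extremal function of $\mathcal L^*(d)$. Gorbachev [6] then proved that $2^d\mathcal L^*(d)\to\pi/2$. For large $d$ this is much stronger than Corollary 2, but it takes a much longer argument and does not evaluate $\mathcal I_\alpha$. The only earlier proof of the formula for $\mathcal I_\alpha$ that I know is the one in [3].

That proof expands $v$ in a Fourier–Bessel series on $(0,q)$ and reduces the theorem to the inequality
$$
\Bigl|u(t)-\frac\kappa n\,v(t)\Bigr|\le|u(q)|\qquad(t\ge q)\tag{1}
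$$
for $0\le\kappa\le n+2$. This inequality, [3, Lemma 5.1], is the hard part. Its proof derives a new differential equation, constructs two Sonin functions, and arrives at a transcendental inequality involving the first zeros of $J_{\alpha+1}$ and $J_{\alpha+3}$. For $-0.272\le\alpha\le0.575$ that inequality is checked with Maple. For larger $\alpha$ it is handled by the Qu–Wong bounds for Bessel zeros and a second numerical check.

### What is new

The extremal series is unique, so we use the same one as [3], together with their reduction to (1). Both are proved again below. Two observations replace the hard part.

1. For $\kappa\le n+\frac{11}9$, inequality (1) follows directly from the energy identity for Bessel's equation. Two elementary lower bounds for the dissipated energy suffice, and the variable $t$ then cancels. The location of the zeros therefore plays no role (Lemma 3).
2. This smaller range of $\kappa$ is enough. That follows from $\prod(1+x_k)\ge1+\sum x_k$ for $x_k\ge0$ (Lemma 4(c)).

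We also justify a termwise integration that is left implicit in [3]. Corollary 2 is obtained without the duality theory and the Lommel and Airy asymptotics used there. No result of [3] is assumed.

### Classical facts

The proof of Theorem 1 uses four textbook facts, all found in Watson [9, Chapters III, VII, XV and XVIII].

**(B1)** We have $u'=-tv/n$ and $tv'=n(u-v)$. Consequently
$$
u''+\frac{n-1}t\,u'+u=0,\qquad v(t)=n\int_0^1u(xt)\,x^{n-1}\,dx.
$$

**(B2)** We have $v(t)=\prod_{k\ge1}(1-t^2/q_k^2)$. Consequently
$$
\frac{v'(t)}{t\,v(t)}=\sum_{k\ge1}\frac2{t^2-q_k^2}.
$$

**(B3)** The Dini system $1,\ u(r_1t),\ u(r_2t),\dots$ is complete in $L^2((0,q),t^{n-1}dt)$.

**(B4)** As $t\to\infty$, we have $u(t)=Ct^{-\beta}\bigl(\cos(t-\beta\pi/2)+o(1)\bigr)$, where $\beta=\alpha+\frac12$ and $C>0$.

## 2. The key inequality

By (B1), Sonin's classical energy function satisfies
$$
(u^2+u'^2)'=-\frac{2(n-1)}t\,u'^2\le0.\tag{2}
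$$
In particular $|u|\le1$, and hence $|v|\le1$. Since $u'(q_k)=0$, we also have $u(q_k)\ne0$ and
$$
|u(t)|\le|u(q_k)|\qquad(t\ge q_k).\tag{3}
$$

**Lemma 3.** *If $n\ge\frac{13}9$ and $0\le\kappa\le n+\frac{11}9$, then (1) holds.*

*Proof.* By continuity, it is enough to consider $t$ in an interval $(a,b)=(q_k,q_{k+1})$. On this interval put
$$
y=\frac u{u(a)},\qquad \rho=-\frac{y'}t=\frac v{n\,u(a)}.
$$
We have $y(a)=1$, $y'(a)=0$ and $y''(a)=-1$, and $v$ has no zero in $(a,b)$. Hence $\rho(a)=0$ and $\rho>0$ on $(a,b)$. Define
$$
h(t)=1-y(t)=\int_a^t s\rho(s)\,ds>0,\qquad D(t)=2\int_a^t s\rho(s)^2\,ds.
$$
Integrating (2) from $a$ to $t$ gives
$$
(1+y)h=1-y^2=t^2\rho^2+(n-1)D.\tag{4}
$$

We bound $D$ from below in two ways. First, the Cauchy–Schwarz inequality gives $h^2\le\frac14(t^2-a^2)D$. Therefore
$$
D\ge4h^2/t^2.\tag{5}
$$

Second, by (B2) the function $\lambda=\rho'/(t\rho)=\sum_j2/(t^2-q_j^2)$ decreases on $(a,b)$. Thus
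$$
\rho(t)=\int_a^t\lambda(s)\,s\rho(s)\,ds\ge\lambda(t)h(t).
$$
It follows that $(\rho h)'=t\rho\,(\lambda h+\rho)\le2t\rho^2=D'$. Both $\rho h$ and $D$ vanish at $a$, so
$$
D\ge\rho h.\tag{6}
$$

In (4), write $n-1=\frac49+\bigl(n-\frac{13}9\bigr)$. Apply (5) to the first part and (6) to the second. The inequality between the arithmetic and geometric means then gives
$$
(1+y)h\ \ge\ t^2\rho^2+\frac{16h^2}{9t^2}+\Bigl(n-\frac{13}9\Bigr)\rho h
\ \ge\ \Bigl(\frac83+n-\frac{13}9\Bigr)\rho h
=\Bigl(n+\frac{11}9\Bigr)\rho h.
$$
So $\kappa\rho\le1+y$, and hence $-1\le y-\kappa\rho\le y\le1$. Multiplying by $|u(a)|$ and using (3), we get
$$
\Bigl|u-\frac\kappa n\,v\Bigr|\le|u(a)|\le|u(q)|.\qquad\blacksquare
$$

## 3. The extremal series

For $k\ge1$ put
$$
w_k(t)=\frac{u(r_kt)}{u(q_k)},\qquad V(x)=v(qx),\qquad
b_k=2\int_0^1\frac{V(x)\,x^{n+1}}{r_k^2-x^2}\,dx.
$$
Each $b_k$ is finite and positive, because $V>0$ on $[0,1)$ and $V(1)=0$. By (3),
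$$
|w_k(t)|\le1\qquad(t\ge q).\tag{7}
$$
Let $\mu$ be the probability measure $nq^{-n}t^{n-1}dt$ on $(0,q)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. Thus $A=\langle v,1\rangle$.

**Lemma 4.** *Let $n\ge1$.*

*(a) We have $\sum_kb_k=A$.*

*(b) We have $v+\sum_kb_kw_k=A$ almost everywhere on $(0,q)$, with absolute convergence.*

*(c) We have $u(q)<0$. If $n\ge\frac43$, then $n|u(q)|/b_1\le n+\frac{11}9$.*

*Proof.* (a) By (B2), $2V(x)\sum_k x/(r_k^2-x^2)=-V'(x)$ on $(0,1)$. Monotone convergence and integration by parts give
$$
\sum_kb_k=-\int_0^1x^nV'(x)\,dx=n\int_0^1V(x)\,x^{n-1}\,dx=A.
$$

(b) Fix $x\ge0$ and let $\varphi_x(t)=u(xt)$. By (B1),
$$
\bigl(t^{n-1}(\varphi_x'w_k-\varphi_xw_k')\bigr)'=(r_k^2-x^2)\,t^{n-1}\varphi_xw_k.
$$
Integrate over $(0,q)$, using $w_k(q)=1$, $w_k'(q)=0$ and $\varphi_x'(q)=-qx^2V(x)/n$. The result is Lommel's formula
$$
\langle\varphi_x,w_k\rangle=-\frac{x^2V(x)}{r_k^2-x^2}\qquad(x\ne r_k).\tag{8}
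$$
Taking $x=0$ and $x=r_j$ with $j\ne k$ shows that $1,w_1,w_2,\dots$ are orthogonal. Letting $x\to r_k$ and using $q_kv'(q_k)=nu(q_k)$ gives $\langle w_k,w_k\rangle=n/2$. Integrating (8) against $nx^{n-1}dx$ over $(0,1)$ gives $\langle v,w_k\rangle=-nb_k/2$.

By (B3), therefore, $v=A-\sum_kb_kw_k$ in $L^2(\mu)$. The series converges absolutely almost everywhere, since $\sum_kb_k\int|w_k|\,d\mu\le A\sqrt{n/2}$.

(c) Write $V(x)=(1-x^2)g(x)$, where $g(x)=\prod_{k\ge2}(1-x^2/r_k^2)$. Then
$$
V'(1)=-2g(1),\qquad V''(1)=-2g(1)-4g'(1).
$$
On the other hand, evaluating $tv'=n(u-v)$ and its derivative at $t=q$ gives
$$
V'(1)=nu(q),\qquad V''(1)=-(n+1)V'(1).
$$
Since $g(1)>0$, comparison shows that $u(q)<0$, that $g(1)=n|u(q)|/2$, and that
$$
\sum_{k\ge2}\frac1{r_k^2-1}=-\frac{g'(1)}{2g(1)}=\frac{n+2}4.
$$
(This sum is a known identity of Calogero.) Hence, for $0\le x\le1$,
$$
\frac{g(x)}{g(1)}=\prod_{k\ge2}\Bigl(1+\frac{1-x^2}{r_k^2-1}\Bigr)\ge1+\frac{n+2}4\,(1-x^2).\tag{9}
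$$
Multiplying by $x^{n+1}$ and integrating, we obtain
$$
\frac{b_1}{n|u(q)|}\ge\frac1{n+2}+\frac1{2(n+4)}=\frac{3n+10}{2(n+2)(n+4)}.
$$
This proves the claim, because for $n\ge\frac43$
$$
\Bigl(n+\frac{11}9\Bigr)(3n+10)-2(n+2)(n+4)=n^2+\frac{5n}3-\frac{34}9\ge\frac29.\qquad\blacksquare
$$

## 4. Proof of Theorem 1

**Upper bound.** Let $F_*=-\sum_kb_kw_k$. By Lemma 4 and (7), this series converges absolutely almost everywhere on $(0,\infty)$. Moreover, $v-F_*=A$ almost everywhere on $(0,q)$.

Now let $t\ge q$, and put $\kappa=n|u(q)|/b_1$. By Lemma 4(c) and Lemma 3,
$$
|v+b_1w_1|=\frac{b_1}{|u(q)|}\,\Bigl|u-\frac\kappa n\,v\Bigr|\le b_1.
$$
By (7) and Lemma 4(a),
$$
|v-F_*|\le|v+b_1w_1|+\sum_{k\ge2}b_k\le A.
$$
Hence $F_*\in X_\alpha$ and $\|v-F_*\|_\infty=A$.

**Lower bound.** Let $F=\sum_kc_kw_k\in X_\alpha$. We first show that $\sum|c_k|<\infty$, by the classical Denjoy–Luzin argument. Choose a set $E\subset[q/2,q]$ of positive measure on which $\sum|c_kw_k|$ is bounded. By (B4), as $k\to\infty$,
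$$
|w_k(t)|\ge\tfrac12\cos^2(r_kt-\beta\pi/2)-o(1)
$$
uniformly on $[q/2,q]$. The Riemann–Lebesgue lemma gives $\liminf_k\int_E|w_k|\,dt\ge|E|/4$. Since $\sum_k|c_k|\int_E|w_k|\,dt$ is finite, so is $\sum|c_k|$.

The series for $F$ therefore converges in $L^2(\mu)$, and $\langle F,1\rangle=0$. Thus
$$
\|v-F\|_\infty\ge\langle v-F,1\rangle=A.
$$
Equality forces $v-F=A$ almost everywhere on $(0,q)$. This determines all the $c_k$, so $F_*$ is the only minimizer.

**The hypergeometric form.** We have
$$
v(t)=\sum_{j\ge0}\frac{(-t^2/4)^j}{j!\,(\alpha+2)_j},\qquad
\int t^{2j}\,d\mu=\frac{n\,q^{2j}}{n+2j}=q^{2j}\,\frac{(\alpha+1)_j}{(\alpha+2)_j}.
$$
Termwise integration gives $A={}_1F_2(\alpha+1;\alpha+2,\alpha+2;-q^2/4)$. $\blacksquare$

## 5. Proof of Corollary 2

Let $B$ be the unit ball of $\mathbb R^d$, and write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. As in [3], we start from the earlier limit theorem of Levin and Lubinsky [8] for $d=1$ and of [2] for $d\ge2$:
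$$
\mathcal L^*(d)=\frac{(2\pi)^d}{|B|}\,
\sup\Bigl\{\frac{\|f\|_\infty}{\|f\|_1}:\ 0\ne f\in L^1(\mathbb R^d),\ \operatorname{supp}\hat f\subset B\Bigr\}.\tag{10}
$$
Take $\alpha=d/2-1$, so that $n=d$.

**The bound $\|v-F_*\|_\infty\le A$.** For $d\ge2$ this was proved in Section 4.

For $d=1$ we have $u=\cos t$, $v=\sin t/t$ and $r_k=k$. By Lemma 4, $F_*$ is even and $2\pi$-periodic, and it equals $v-A$ on $[-\pi,\pi]$. So for $t=\pi(2k+x)$ with $k\ge1$ and $|x|\le1$,
$$
v(t)-F_*(t)=A-\frac{2k}{2k+x}\,V(x).
$$
By (B2),
$$
0\le\frac{2k}{2k+x}\,V(x)\le\frac{(1-x^2)(1-x^2/4)}{1-|x|/2}\le1+\frac{|x|}2-x^2\le\frac{17}{16}.
$$
By (9),
$$
2A\ge\int_0^1\Bigl((1-x^2)+\frac34(1-x^2)^2\Bigr)dx=\frac{16}{15}>\frac{17}{16}.
$$
Hence $|v-F_*|\le A$ in this case too.

**Upper bound for $\mathcal L^*(d)$.** The functions $u(|x|)$ and $v(|x|)$ are the averages of $e^{-ix\cdot\xi}$ over $\xi\in\partial B$ and $\xi\in B$, respectively. Let $f$ be as in (10). Then $f$ is bounded and continuous, and $\hat f$ vanishes for $|\xi|\ge1$. Since $r_k\ge1$,
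$$
\int f(x)\,v(|x|)\,dx=\frac{(2\pi)^d}{|B|}\,f(0),\qquad \int f(x)\,w_k(|x|)\,dx=0.
$$
By (7) and $\langle w_k,w_k\rangle=d/2$, the integrals $\int|f(x)w_k(|x|)|\,dx$ are bounded in $k$. We may therefore integrate the series for $F_*$ term by term against $f$, which gives
$$
\frac{(2\pi)^d}{|B|}\,|f(0)|=\Bigl|\int f(x)\,(v-F_*)(|x|)\,dx\Bigr|\le A\|f\|_1.
$$
Applying this to the translates of $f$ yields $\mathcal L^*(d)\le A$.

**Lower bound for $\mathcal L^*(d)$.** Take $f=\psi^2$, where $\hat\psi$ is the indicator function of $\frac12B$. Then $f(0)=\psi(0)^2$. By Plancherel's theorem, $\|f\|_1=\psi(0)=2^{-d}|B|/(2\pi)^d$. Now (10) gives $\mathcal L^*(d)\ge2^{-d}$.

**Exponential decay.** Let $\nu=d/2$. We use the classical inequalities $|J_\nu|\le1$ on $(0,\infty)$ and $q>\nu$ [9, §§13.42, 15.3]. They give
$$
A\le\frac{2\nu}{q^{2\nu}}\int_0^q2^\nu\,\Gamma(\nu+1)\,t^{\nu-1}\,dt
=2\,\Gamma(\nu+1)\Bigl(\frac2q\Bigr)^\nu
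\le2\,\Gamma(\nu+1)\Bigl(\frac2\nu\Bigr)^\nu.
$$
By Stirling's inequality $\Gamma(\nu+1)\le\sqrt{2\pi\nu}\,(\nu/e)^\nu e^{1/(12\nu)}$, the right side is at most $5\sqrt d\,(2/e)^{d/2}$. $\blacksquare$

## 6. A remark on the range of $\alpha$

One application of Sturm's comparison theorem extends Theorem 1 to $\alpha\ge-\frac13$, that is, to $n\ge\frac43$. The function $Y=\sqrt t\,J_{\alpha+1}(t)$ vanishes at $0$ and at $q$, has bounded derivative near $0$, and solves
$$
Y''+\Bigl(1-\frac{(\alpha+1)^2-1/4}{t^2}\Bigr)Y=0.
$$
The coefficient of $Y$ is nondecreasing. Comparing $Y(t)$ with $Y(t+q_k)$ therefore gives $q_{k+1}\le q_k+q\le2q_k$.

In the proof of Lemma 3 we then have $t^2-a^2\le\frac34t^2$, so (5) improves to $D\ge16h^2/(3t^2)$. The splitting $n-1=\frac13+(n-\frac43)$ now gives $1+y\ge(n+\frac43)\rho$. Thus Lemma 3 holds for $n\ge\frac43$, and the rest of the proof is unchanged. We make no claim for $-\frac12<\alpha<-\frac13$, which also lies outside the range of [3].
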